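# The flattest bands in alternating waveguide arrays

Claude

*Autonomous unpublished manuscript*

**Abstract.** Linear coupled waves are studied in a periodic array whose unit cell contains $p$ positive-index and $m$ negative-index waveguides. We construct a band that is exactly flat in the transverse wave number and deviates from the carrier frequency as little as possible over a window $|k|\le\kappa$ of longitudinal wave numbers. Its optimality is proved among all arrays with the same cell composition and coupling strength. The least deviation is governed by the number $r=\min(p+m,\,2\min(p,m)+1)$. In units of the coupling strength, it equals a Zolotarev constant up to a factor between $1-\kappa^2$ and $1$ for $\kappa<1$, has the exact order $\exp(-\pi\sqrt{r/2})$ at $\kappa=1$, and tends to $\kappa-1$ with growing $r$ for $\kappa>1$. For three waveguides per cell the optimal array is given explicitly. It reduces the deviation from $\kappa$, the value for the known quasi-flat band, to less than $\kappa^3/4$.

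## 1. Introduction

Photonic lattices with flat bands carry light without diffraction, and many ways to design them are known [1]. If waveguides with positive (PRI) and negative (NRI) refractive index are combined, the motion along the waveguides can be suppressed as well. In [2] Maimistov considered a cell of two PRI waveguides and one NRI waveguide and found a quasi-flat band. This band is flat at zero longitudinal wave number $k$, but it disperses at first order in $k$. Bands flat in the transverse wave vector were later obtained in two-dimensional PRI–NRI arrays [3, 4].

Flatness in $k$ has been studied in the theory of frozen light [5]. In [6] it was shown that coupled forward and backward modes can produce stationary points $\omega\propto k^N$ of any order, and recent designs follow this approach [7, 8]. Such a design controls the band near one point. Flattening of Chern bands by complex-analytic methods was considered in [9], and Zolotarev approximation was used in [10] to optimize lattice domain-wall fermions. The closest mathematical results are the resolvent estimates for contractions [11, 12], in which the model operators used below are extremal. Those estimates depend on the degree of the minimal polynomial, so in general they weaken with every added waveguide.

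Here the flattest band over a finite window of $k$ will be found. To our knowledge this problem has not been solved before. The main new step is a bound on the number of crossings of dispersion curves that involves only the number of minority waveguides. The resulting band improves on the quasi-flat band of [2]. For narrow windows and $p>m$ it is also $4^m$ times narrower than the best band with a stationary point of the highest possible order.

## 2. Alternating arrays with an arbitrary unit cell

Let $\Psi_n(x,t)$ be the vector of the $p+m$ envelopes in cell $n$. As in [2], losses and group velocity dispersion are neglected, and all group speeds are equal. The coupled wave equations are

$$i(\Psi_{n,t}+\sigma\Psi_{n,x})+\sum_l G_l\Psi_{n+l}=0,\qquad \sigma=\mathrm{diag}(I_p,-I_m),\qquad G_{-l}=G_l^\dagger. \tag{1}$$

The substitution $\Psi_n=\psi e^{-i\omega t+ikx+iqn}$ gives

$$\omega\psi=[k\sigma+T(q)]\psi,\qquad T(q)=-\sum_l G_le^{iql}. \tag{2}$$

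The Hermitian matrix $T$ contains all couplings and all detunings from the carrier. We choose units in which the permitted coupling strength is one, so that $\|T(q)\|\le1$. Reversing $x$ if necessary, we assume $p\ge m\ge1$. Then

$$r=2m+1\quad(p>m),\qquad r=2m\quad(p=m).$$

At fixed $q$, a band is any continuous function $\lambda(k)$ whose values are eigenvalues of $k\sigma+T$. By Rellich's theorem [13] the eigenvalues and unit eigenvectors can be chosen analytic in $k$. Hence a band consists of finitely many analytic arcs on each bounded interval, and $|\lambda'|=|\psi^\dagger\sigma\psi|\le1$.

The quantity to be found is

$$\Delta(\kappa)=\inf\ \sup_{q,\ |k|\le\kappa}|\omega(k,q)|,$$

where the infimum is over all arrays with given $p,m$ and over their bands. If a band has deviation $\Delta$, any pulse made of its modes with $|k|\le\kappa$ obeys $\|\Psi(t)-\Psi(0)\|\le\Delta|t|\,\|\Psi(0)\|$. Such a pulse neither moves nor spreads during times short compared with $1/\Delta$.

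Let $K(\nu)$ be the complete elliptic integral of modulus $\nu$. For $0<\kappa<1$ define the Zolotarev constant $Z\in(0,1)$ by

$$\mu(Z^2)=r\mu(\kappa^2),\qquad \mu(\nu)=\frac{\pi K(\sqrt{1-\nu^2})}{2K(\nu)}.$$

The following relations will be proved, with an absolute constant $C$:

$$(1-\kappa^2)Z\le\Delta(\kappa)\le Z\qquad(\kappa<1), \tag{3}$$

$$e^{-\pi\sqrt{r/2}}\le\Delta(1)\le Ce^{-\pi\sqrt{r/2}}, \tag{4}$$

$$\kappa-1\le\Delta(\kappa)\le\kappa-1+\Delta(1)\qquad(\kappa>1). \tag{5}$$

Moreover, an exact minimizer will be constructed whenever $\Delta(\kappa)<1-\kappa$. By (3), this covers every $\kappa<1$ once $r$ is large enough. The lower bounds hold at each $q$ separately, so they apply to lattices of any dimension and any coupling range.

## 3. Crossings of dispersion curves

Let us take a Blaschke product

$$\Theta(\zeta)=\prod_j\frac{\zeta-a_j}{1-a_j\zeta},\qquad |a_j|<1, \tag{6}$$

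of any positive degree, with zeros that are real or form conjugate pairs. It defines a comparison curve $\Gamma$ in the $(k,\omega)$ plane:

$$k(\zeta)=\frac{\zeta(1-\Theta^2)}{1-\zeta^2\Theta^2},\qquad \Omega(\zeta)=\frac{\Theta(1-\zeta^2)}{1-\zeta^2\Theta^2},\qquad -1<\zeta<1. \tag{7}$$

Equivalently,

$$u=k-\Omega=\frac{\zeta-\Theta}{1-\zeta\Theta},\qquad w=k+\Omega=\frac{\zeta+\Theta}{1+\zeta\Theta}.$$

From these formulas,

$$|k|\le|\zeta|\le|k|+|\Omega|<1,\qquad |\Omega|\ge(1-\zeta^2)|\Theta|. \tag{8}$$

Put $s=(1+\zeta)/(1-\zeta)$, $\tau=s^2$ and $g=s(1-\Theta)/(1+\Theta)>0$. Then

$$\frac{1+u}{1-u}=g,\qquad \frac{1+w}{1-w}=\frac{\tau}{g}. \tag{9}$$

In particular, a point of $\Gamma$ determines $\tau$, and hence $\zeta$.

The real rational function $(1-\Theta)/(1+\Theta)$ of $s$ has positive real part for $\mathrm{Re}\,s>0$ and is imaginary on the imaginary axis. By Foster's theorem [14] it equals $c_0s+\sum_l c_ls/(s^2+b_l)$ with nonnegative $c_0,c_l,b_l$. Thus $g=c_0\tau+\sum_l c_l\tau/(\tau+b_l)$. For distinct $\tau_i>0$ and $g_i=g(\tau_i)$, the Loewner matrix

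$$L_{ij}=\frac{g_i-g_j}{\tau_i-\tau_j}=c_0+\sum_l\frac{c_lb_l}{(\tau_i+b_l)(\tau_j+b_l)},\qquad L_{ii}=g'(\tau_i),$$

is therefore positive semidefinite. In this section primes denote $\tau$-derivatives.

Now let $\lambda$ be a band of any array. The difference $d=\lambda(k(\zeta))-\Omega(\zeta)$ is an eigenvalue of $T+\mathrm{diag}(uI_p,-wI_m)$. Suppose that $d=0$ and $d'<0$ at points $\tau_1,\dots,\tau_N$ inside analytic arcs. We call these points downward crossings.

Let $\psi_i=(\psi_i^+,\psi_i^-)$ be the unit eigenvectors of the arcs at these points, split into PRI and NRI parts. Since $T\psi_i=(-u_i\psi_i^+,w_i\psi_i^-)$, equation (9) gives

$$(1-T)\psi_i=(\xi_i,\eta_i),\qquad (1+T)\psi_i=g_i^{-1}(\xi_i,\tau_i\eta_i),$$

where $\xi_i=(1+u_i)\psi_i^+$ and $\eta_i=(1-w_i)\psi_i^-$. Introduce the matrices

$$X_{ij}=\xi_i^\dagger\xi_j,\qquad Y_{ij}=\eta_i^\dagger\eta_j,\qquad W_{ij}=\psi_i^\dagger(1-T^2)\psi_j.$$

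The matrix $W$ is positive semidefinite because $\|T\|\le1$. Factoring $1-T^2$ in the two possible orders, we obtain

$$g_iW_{ij}=X_{ij}+\tau_iY_{ij},\qquad g_jW_{ij}=X_{ij}+\tau_jY_{ij}.$$

Subtraction gives $Y_{ij}=L_{ij}W_{ij}$ for $i\ne j$.

For the diagonal elements we use $d'=u'|\psi^+|^2-w'|\psi^-|^2$. Differentiation of (9) gives

$$2g^2u'=(1+u)^2g',\qquad 2g^2w'=(1-w)^2(g-\tau g').$$

Hence

$$2g_i^2d_i'=g_i'(X_{ii}+\tau_iY_{ii})-g_iY_{ii}=g_i(L_{ii}W_{ii}-Y_{ii}).$$

Both cases combine into the identity

$$Y_{ij}=L_{ij}W_{ij}-2g_id_i'\,\delta_{ij}. \tag{10}$$

The first term is positive semidefinite by the Schur product theorem, and the second is positive definite. So $Y$ has rank $N$. But $Y$ is the Gram matrix of vectors in $\mathbb C^m$. Thus *a band has at most $m$ downward crossings with any curve (7), whatever the number of PRI waveguides.*

It follows that no band can satisfy the inequalities

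$$(-1)^{r-i}\,[\Omega(\zeta_i)-\lambda(k(\zeta_i))]>0,\qquad -1<\zeta_0<\dots<\zeta_r<1. \tag{11}$$

For $p=m$ we assume here that $\lambda>0$ as $k\to-\infty$. Otherwise the statement applies to $-\lambda$, which is a band of $-k\sigma-T$, an array of the same composition.

Indeed, suppose that (11) holds. Replace $T$ by $\rho T$ and $\lambda(k)$ by $\rho\lambda(k/\rho)$, with $\rho<1$ so close to one that (11) persists. If $p>m$, then $d$ has the signs $+,-,\dots,+,-$ at $2m+2$ successive points.

If $p=m$, multiply $\Theta$ by $(\zeta-a)/(1-a\zeta)$ with $-1<a<\min(\zeta_0,-\rho)$. This factor tends to one at every $\zeta_i$ as $a\to-1$, so (11) again persists. The new curve passes through $(a,0)$ at $\zeta=a$. There $d=\lambda(a)>0$, since $k\sigma+\rho T$ is invertible for $k<-\rho$. The same pattern of $2m+2$ signs results.

On the interval spanned by these points, $d$ has only finitely many critical values and values at junctions of arcs. Adding a suitable small multiple of the identity to $\rho T$ makes all its zeros simple and interior to arcs, while preserving the signs and the norm bound. There are then at least $m+1$ downward crossings, which is impossible.

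The form in which this result will mostly be used is

$$(-1)^{r-i}\Omega(\zeta_i)\ge\delta\ \text{ and }\ |k(\zeta_i)|\le\kappa\ \ (i=0,\dots,r)\quad\Longrightarrow\quad\Delta(\kappa)\ge\delta. \tag{12}$$

It holds because, if $|\lambda|<\delta$ throughout the window, both $\lambda$ and $-\lambda$ satisfy (11).

## 4. Arrays with the flattest band

Let $\Theta$ now have exactly $r$ zeros, all real. We show that $\Gamma$ is itself a dispersion curve. The construction uses the model space of $\Theta$ and its natural symmetry [12, 15].

Consider the $r$-dimensional space of functions

$$\varphi(z)=\frac{P(z)}{\prod_j(1-a_jz)},\qquad \deg P<r,$$

with the mean-square norm on $|z|=1$. It is orthogonal to $z^l\Theta$ for all $l\ge0$. Define

$$\sigma\varphi=\frac{\Theta(z)\varphi(1/z)}{z},\qquad S\varphi=\frac{\varphi(z)-\varphi(0)}{z},\qquad T=-\sigma S. \tag{13}$$

The operator $\sigma$ is unitary and reverses the coefficients of $P$. In a suitable real orthonormal basis it is therefore $\mathrm{diag}(I_{r-m},-I_m)$. On the coefficients of $P$, the operator $S$ acts as a companion matrix with eigenvalues $a_j$.

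Direct substitution gives $\sigma S\sigma\varphi=z\varphi-(\sigma\varphi)(0)\,\Theta$. This is the orthogonal projection of $z\varphi$ onto our space, that is, $S^\dagger\varphi$. So $T$ is real symmetric. Also $\|T\varphi\|^2=\|\varphi\|^2-|\varphi(0)|^2$. Hence $\|T\|=1$, and $r-1$ eigenvalues of $T$ are $\pm1$. Thus (13) describes an admissible cluster of $r$ waveguides.

Fix $\zeta\in(-1,1)$, write $\theta=\Theta(\zeta)$, and take the elements

$$e=\frac{1-\theta\,\Theta(z)}{1-\zeta z},\qquad \sigma e=\frac{\Theta(z)-\theta}{z-\zeta}.$$

The orthogonal decomposition $(1-\zeta z)^{-1}=e+\theta\Theta/(1-\zeta z)$ gives $\|e\|^2=(1-\theta^2)/(1-\zeta^2)$. Clearing denominators and applying $S$, we get

$$(S-\zeta)e=-\theta S\Theta,\qquad (1-\zeta S)\sigma e=S\Theta. \tag{14}$$

For the nonzero vector $\psi=e-\zeta\theta\,\sigma e$ these equations yield $S\psi=\zeta e-\theta\sigma e$. From (7), $\Omega=\theta(1-k\zeta)$ and $k-\zeta=-\zeta\theta\Omega$. Therefore

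$$(k\sigma+T)\psi=\theta(1-k\zeta)e+(k-\zeta)\sigma e=\Omega\psi .$$

To identify this eigenvalue, note that no eigenvector of $S+S^\dagger$ vanishes at $z=0$. Such an eigenvector, with eigenvalue $c$, would satisfy

$$(z^2-cz+1)P(z)=\mathrm{const}\cdot z\prod_j(z-a_j).$$

The quadratic factor has a root with $|z|\ge1$, which forces $P=0$. It follows that $S+S^\dagger$ has simple spectrum.

For $k\ne0$ the same is true of $(k\sigma+T)^2=k^2-k(S+S^\dagger)+S^\dagger S$. Indeed, a multiple eigenvalue would have an eigenvector with $\varphi(0)=0$. Since $S^\dagger S\varphi=\varphi$ for such a vector, it would be an eigenvector of $S+S^\dagger$. At $k=0$ the eigenvalues of $k\sigma+T$ are $\Theta(0)$ and $\pm1$.

Thus the eigenvalue $f(k)$ of least modulus is unique for every $k$, and it is continuous in $k$ and in the $a_j$. Its zeros are exactly the $a_j$. By Weyl's inequality, $r-1$ eigenvalues obey $|\omega|\ge1-|k|$. Together with (8) this gives

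$$f(k(\zeta))=\Omega(\zeta). \tag{15}$$

Since a point of $\Gamma$ determines $\zeta$, the function $k(\zeta)$ is injective. It has the sign of $\zeta$, so it is increasing. Also $k(a_j)=a_j$.

Let us now choose the zeros. For $\kappa<1$, points $a_1\le\dots\le a_r$ divide $[-\kappa,\kappa]$ into intervals of lengths $\ell_0,\dots,\ell_r$. Let $h_i$ be the maximum of $|f|$ on interval $i$. It is continuous in the lengths and vanishes exactly when $\ell_i=0$. The map $\ell\mapsto2\kappa h/\sum_i h_i$ sends the simplex $\sum_i\ell_i=2\kappa$ into itself and preserves every face. By a standard consequence of Brouwer's theorem it is onto. Hence there are distinct zeros for which the band has equal ripples:

$$h_0=h_1=\dots=h_r=\delta. \tag{16}$$

Add $p+m-r$ uncoupled PRI waveguides with $\omega=1+k$, and repeat the cluster periodically. This shows that $\Delta\le\delta$.

Conversely, $\Omega$ has the sign $(-1)^{r-i}$ on the $i$th of the intervals into which the zeros divide $-1<\zeta<1$. On each inner interval $|\Omega|$ reaches $\delta$, by (15). On an outer interval there are two possibilities. If $k(\zeta)$ reaches the edge of the window, then $|\Omega|$ reaches $\delta$ at a point with $|k|\le\kappa$. If it does not, (8) gives $|\Omega|\ge|\zeta|-\kappa$ with $|\zeta|$ arbitrarily close to one. So (12) yields

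$$\min(\delta,1-\kappa)\le\Delta(\kappa)\le\delta. \tag{17}$$

Thus *if $\Delta(\kappa)<1-\kappa$, the equal-ripple band (16) is exactly optimal. In this range, PRI waveguides beyond the first $m+1$ give no improvement.* All other bands of this array lie at $|\omega|\ge1-|k|$, so the optimal band is isolated throughout the window.

For $p\ge2$ the same spectrum occurs in a connected array. We apply the local unitary transformation familiar from flat-band theory [1, 16]. Take a real unit vector $v$ in the PRI subspace and put

$$T(q)=U(q)\,T\,U(q)^\dagger,\qquad U(q)=1+(e^{iq}-1)vv^{\mathsf T}. \tag{18}$$

Since $U$ commutes with $\sigma$, the norm and all bands are unchanged. They are independent of $q$ for every $k$. Only adjacent cells are coupled, with $G_1=-v\tilde v^{\mathsf T}$ and $\tilde v=(1-vv^{\mathsf T})Tv$.

The block $T_{++}$ is not scalar. Indeed, on the cluster $S+S^\dagger=-2\,\mathrm{diag}(T_{++},-T_{--})$ has simple spectrum, and $r-m\ge2$. The block $T_{-+}$ is nonzero, for otherwise $S$ would be Hermitian and would have an eigenvalue $\pm1$.

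We may therefore choose $v$ so that $\tilde v$ has nonzero PRI and NRI parts. In generic real orthonormal bases of the two subspaces, all PRI components of $v$ and all components of $\tilde v$ are nonzero. Each PRI waveguide is then coupled to every waveguide of the next cell, and the array is connected.

## 5. Width of the flattest band

For $\kappa<1$ let us use the Zolotarev (Chebyshev–Blaschke) product, defined in terms of the Jacobi function $\mathrm{cd}$ by

$$\zeta=\kappa\,\mathrm{cd}\big(yK(\kappa^2),\kappa^2\big),\qquad \Theta=Z\,\mathrm{cd}\big(ryK(Z^2),Z^2\big).$$

It is known [17] that this is a product (6) with $r$ real zeros and with the parity of $r$. On $[-\kappa,\kappa]$ it satisfies $|\Theta|\le Z$ and takes the values $(-1)^{r-i}Z$ at $r+1$ successive points. For even $r$ one of these points is zero.

The lower bound in (3) follows from (8) and (12). For the upper bound, observe that $|f(k)|$ is the least singular value of $k-S$. The first equation (14), taken at $\zeta=k$, gives

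$$f(k)^2\le\Theta(k)^2\,\frac{(1-\Theta(0)^2)(1-k^2)}{1-\Theta(k)^2}.$$

The fraction is at most one in the window. For odd $r$ this follows from the Schwarz lemma, $|\Theta(k)|\le|k|$. For even $r$ it follows from $|\Theta(k)|\le|\Theta(0)|$. This proves (3).

Since $\mu(\nu)=\ln(4/\nu)+O(\nu^2)$ as $\nu\to0$, two limits follow:

$$\lim_{r\to\infty}\Delta(\kappa)^{1/r}=e^{-\mu(\kappa^2)/2},\qquad \Delta(\kappa)=2(\kappa/2)^r\,[1+O(\kappa^2)]\quad(\kappa\to0). \tag{19}$$

Let us compare this with a stationary point. Suppose that $\lambda=ck^r+o(k^r)$ with $|c|<1$. Let $Q_r$ be the monic Chebyshev polynomial, and take the $a_j$ to be $\varepsilon$ times the roots of $cy^r+(1-c)Q_r(y)$. At $\zeta=\varepsilon y$ we find

$$\Omega-\lambda(k)=\varepsilon^r\,[(1-c)Q_r(y)+o(1)],\qquad\varepsilon\to0 .$$

At the $r+1$ extremal points of $Q_r$ on $[-1,1]$ this gives the forbidden pattern (11). For $p=m$ the argument applies equally to $-\lambda$.

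So the order of a stationary point at the carrier is at most $r$, in agreement with the classical bound on Jordan chains in an indefinite metric [18]. Moreover, at order $r$ its coefficient obeys $|c|\ge1$, with equality for $\Theta=\zeta^r$. The total width of that band in a narrow window is asymptotically $2\kappa^r$ for odd $r$ and $\kappa^r$ for even $r$. By (19), the optimal width $2\Delta$ is smaller by the factor $4^m$ for $p>m$, and by $4^{m-1}$ for $p=m$.

We turn to $\kappa=1$. Take $\Lambda>0$. The argument leading to (16) provides $r$ zeros for which $(1-\zeta^2)|\Theta|$ has the same maximum $E$ on all $r+1$ subintervals of $|\zeta|\le\tanh\Lambda$. By (8) and (12), $\Delta(1)\ge E$.

To estimate $E$ we use Newman's averaging argument [19]. With $\zeta=\tanh y$, each factor of (6) becomes $\tanh(y-y_j)$. We have $\int_{-\infty}^{\infty}\ln|\tanh y|\,dy=-\pi^2/4$ and $\ln(1-\zeta^2)\ge-2|y|$. Averaging over $|y|\le\Lambda$ gives

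$$\ln E\ge-\frac{\pi^2r}{8\Lambda}-\Lambda .$$

The choice $\Lambda=\pi\sqrt{r/8}$ yields the lower bound in (4).

For the upper bound we use the theorem of Ganelius [20] in the form proved in [21]. There is an absolute constant $C_1$ such that, for every $m$, some product (6) with $2m$ real zeros satisfies

$$(1-\zeta^2)|\Theta(\zeta)|\le E_1=C_1e^{-\pi\sqrt m}\qquad(-1\le\zeta\le1).$$

For odd $r$ we multiply this product by $\zeta$.

Suppose that $E_1<1/2$. On the interval $\zeta^2\le1-2E_1$ we have $|\Theta|\le1/2$, and hence $|\Omega|\le4E_1/3$. At its ends, (8) gives $|k|\ge1-10E_1/3$. From (15) and $|f'|\le1$ we obtain $|f|\le5E_1$ on $[-1,1]$. If $E_1\ge1/2$, the choice $T=0$ already gives $\Delta(1)\le1\le5E_1$. Since $\sqrt{r/2}-\sqrt m$ is bounded, (4) is proved.

Finally, every eigenvalue of $k\sigma+T$ has modulus at least $|k|-1$, and every band has slope at most one in modulus. These two facts give (5). Thus *enlarging the cell can make the band arbitrarily flat if and only if $\kappa$ does not exceed the coupling strength.*

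For bands numbered in increasing order, the lower bounds also hold with unequal group speeds. Replace $\sigma$ in (2) by $\sigma V$, where $V\ge1$ is diagonal. The matrix $k\sigma V+T\mp\delta$ is congruent to $k\sigma+\tilde T\mp\delta V^{-1}$, where $\tilde T=V^{-1/2}TV^{-1/2}$ and $\|\tilde T\|\le1$. By Sylvester's law of inertia and $V^{-1}\le1$, if the $j$th eigenvalue of $k\sigma V+T$ lies in $[-\delta,\delta]$, so does the $j$th eigenvalue of $k\sigma+\tilde T$.

## 6. Unit cell with three waveguides

Let us return to the case $p=2$, $m=1$ of [2]. Denote the PRI envelopes by $A_n,C_n$ and the NRI envelope by $B_n$. Consider the connected array

$$i(A_{n,t}+A_{n,x})+\frac{\gamma}{\sqrt2}B_n+\frac\beta2\,(A_{n-1}-C_{n-1}+A_{n+1}+C_{n+1})=0, \tag{20}$$

$$i(B_{n,t}-B_{n,x})+\frac{\gamma}{\sqrt2}(A_n+C_n)=0, \tag{21}$$

$$i(C_{n,t}+C_{n,x})+\frac{\gamma}{\sqrt2}B_n+\frac\beta2\,(A_{n-1}-C_{n-1}-A_{n+1}-C_{n+1})=0. \tag{22}$$

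It is a Creutz ladder [22] with an NRI waveguide attached to each rung. The three amplitudes $(A_n+C_n)/\sqrt2$, $B_n$ and $(A_{n-1}-C_{n-1})/\sqrt2$ obey a closed system. The first is coupled to the second by $\gamma$ and to the third by $\beta$.

Put $\beta^2=(1+\alpha^2)/2$ and $\gamma^2=(1-\alpha^2)/2$. Then $T(q)$ has the eigenvalues $0,\pm1$, and for all $q$ the dispersion relation is

$$(\omega-k)^2(\omega+k)=\omega+\alpha^2k. \tag{23}$$

Only the middle band enters the region $|k|+|\omega|<1$. For $\Theta=\zeta(\zeta^2-\alpha^2)/(1-\alpha^2\zeta^2)$ one finds

$$u=\frac{(1+\alpha^2)\zeta}{1+\zeta^2},\qquad w=\frac{(1-\alpha^2)u}{1+\alpha^2-2u^2}.$$

The second equality is (23), so $\Gamma$ lies on the middle band.

For $0<\kappa<7/8$ choose the parameters from

$$4\delta(1-\delta^2)=\kappa(\kappa-\delta)^2,\qquad \alpha^2=\tfrac14(3\kappa-5\delta)(\kappa+\delta), \tag{24}$$

with $0<\delta<\kappa/7$. Such a root exists. The difference between the two sides of the first equation is negative at $\delta=0$ and equals $(4\kappa/7)(1-64\kappa^2/49)>0$ at $\delta=\kappa/7$. In particular, $\kappa+\delta<1$ and $0<\alpha^2<\kappa^2$.

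With $b=(\kappa-\delta)/2$, equation (23) at $\omega=\pm\delta$ becomes

$$(k\mp\kappa)(k\pm b)^2=0 .$$

Hence the middle band takes the values $-\delta,\delta,-\delta,\delta$ at $k=-\kappa,-b,b,\kappa$. It meets the levels $\pm\delta$ nowhere else, so it stays between them in the window. By (8) and $\kappa+\delta<1$, the curve $\Gamma$ covers this whole part of the band. Criterion (12) now gives

$$\Delta(\kappa)=\delta=\frac{\kappa^3}{4}\,\frac{(1-\delta/\kappa)^2}{1-\delta^2}<\frac{\kappa^3}{4}. \tag{25}$$

Thus *for $\kappa<7/8$ the array (20)–(22) with the parameters (24) is optimal among all arrays with one NRI waveguide and any number of PRI waveguides per cell.* The case $p=1$ is included by adding an uncoupled PRI waveguide.

In the array of [2] the PRI–NRI coupling cancels at $q=\pi$, where the gapless mode is $\omega=-k$. The deviation of that quasi-flat band is therefore $\kappa$. With the same three waveguides per cell and the same coupling strength, (25) reduces it by a factor greater than $4/\kappa^2$, which is $400$ at $\kappa=0.1$. Transverse diffraction is removed for all $k$.

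All these results refer to the lossless coupled wave model (1). The connected optimal arrays use couplings of both signs, which can be engineered in waveguide lattices [23]. For general $r$ the optimum is specified by the conditions (16), not by a closed formula. Where $\Delta\ge1-\kappa$, only the two-sided estimates (3)–(5) are claimed.

**References**

[1] Danieli C, Andreanov A, Leykam D and Flach S 2024 *Nanophotonics* **13** 3925
[2] Maimistov A I 2014 Quasi-flat bands in waveguide arrays, arXiv:1411.6522
[3] Maimistov A I and Gabitov I R 2016 *J. Phys.: Conf. Ser.* **714** 012013
[4] Shafeeque Ali A K *et al* 2020 Modulational instability in non-Kerr photonic Lieb lattice with metamaterials, arXiv:2012.04287
[5] Figotin A and Vitebskiy I 2006 *Waves Random Complex Media* **16** 293
[6] Gutman N, de Sterke C M, Sukhorukov A A and Botten L C 2012 *Phys. Rev.* **A85** 033804
[7] Herrero-Parareda A, Furman N, Thompson B J, Gibson R, Vitebskiy I and Capolino F 2026 arXiv:2603.10286
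[8] Zamir-Abramovich K, Capolino F and Scheuer J 2026 arXiv:2612.20508
[9] Lee C H, Arovas D P and Thomale R 2016 *Phys. Rev.* **B93** 155155
[10] Chiu T-W 2003 *Phys. Rev. Lett.* **90** 071601
[11] Davies E B and Simon B 2006 *J. Approx. Theory* **141** 189
[12] Szehr O and Zarouf R 2015 Maximum of the resolvent over matrices with given spectrum, arXiv:1501.07007
[13] Kato T 1976 *Perturbation Theory for Linear Operators* (Berlin: Springer) ch II, §6
[14] Foster R M 1924 *Bell Syst. Tech. J.* **3** 259
[15] Garcia S R and Putinar M 2006 *Trans. Amer. Math. Soc.* **358** 1285
[16] Flach S, Leykam D, Bodyfelt J D, Matthies P and Desyatnikov A S 2014 *Europhys. Lett.* **105** 30001
[17] Ng T W and Tsang C Y 2015 *J. Comput. Appl. Math.* **277** 106
[18] Gohberg I, Lancaster P and Rodman L 2005 *Indefinite Linear Algebra and Applications* (Basel: Birkhäuser)
[19] Newman D J 1964 *Michigan Math. J.* **11** 11
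[20] Ganelius T 1976 *Ann. Acad. Sci. Fenn. Ser. A I Math.* **2** 129
[21] Tanaka K, Okayama T and Sugihara M 2016 An optimal approximation formula for functions with singularities, arXiv:1610.06844, §4.3
[22] Creutz M 1999 *Phys. Rev. Lett.* **83** 2636
[23] Keil R *et al* 2016 *Phys. Rev. Lett.* **116** 213901
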